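\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\title{A Short Proof that Contractibility of Compressed Curves\\
on 3-Manifold Boundaries is in NP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chambers, Lazarus, de Mesmay and Parsa proved that it can be decided in
\textbf{NP} whether a closed curve on the boundary of a triangulated
3-manifold is contractible, even when the curve is encoded by a straight-line
program, and that the problem is fixed-parameter tractable in the size of the
manifold. We give a short proof of their theorem.

The proof does not crush the triangulation, does not trace curves, and does not
compute normal forms on surfaces. Instead, it applies a sequence of
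substitutions to the input curve and ends with a single triviality test in the
free group of rank three. It also recovers their polynomial-time membership
test for the normal subgroup generated by disjoint normal curves on a surface.
\end{abstract}

\section{Introduction}

A closed curve in a space is \emph{contractible} when it is homotopic to a
constant curve. We consider the problem of recognizing this property for a
curve, possibly with self-intersections, that lies on the boundary of a
triangulated $3$-manifold. The problem generalizes unknot recognition, since a
knot is trivial exactly when its longitude is contractible in its exterior.
Colin de Verdi\`ere and Parsa~\cite{cdvp} gave an exponential-time algorithm
and raised the question of membership in \textbf{NP}. Chambers, Lazarus, de
Mesmay and Parsa~\cite{clmp} answered it with the following theorem, in which
$|M|$ is the number of tetrahedra and $|\gamma|$ is the size of the encoding
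of~$\gamma$.

\begin{theorem}\label{t:main}
Consider the problem of deciding, for a triangulated $3$-manifold $M$ and a
closed walk $\gamma$ on $\partial M$, given explicitly or by a straight-line
program, whether $\gamma$ is contractible in $M$. This problem belongs to
\textbf{NP}, and it can be solved deterministically in time
$2^{O(|M|^3)}\mathrm{poly}(|\gamma|)$.
\end{theorem}

The purpose of this paper is to prove Theorem~\ref{t:main} more simply. To our
knowledge, the only earlier proof is that of~\cite{clmp}, and we keep its
reduction to a problem on surfaces. For a family $\Delta$ of disjoint simple
closed curves on a connected surface $S$, let $N(\Delta)$ be the normal
subgroup of $\pi_1(S)$ that they generate. Membership of a closed curve in
$N(\Delta)$ does not depend on basepoints. The second theorem that we reprove
is also from~\cite{clmp}.

\begin{theorem}\label{t:nsm}
Given a closed connected orientable triangulated surface $S$, the coordinates
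of a normal multi-curve $\Delta$, and a compressed closed walk $\gamma$ on
$S$, one can decide in polynomial time whether $\gamma\in N(\Delta)$.
\end{theorem}

For $\Delta=\emptyset$, this tests contractibility of compressed curves on
surfaces of arbitrary genus. The canonical forms for such curves that are
computed in~\cite{clmp} are not needed here, and we do not recover them.

\subsection{Related work}

\subparagraph*{Normal surfaces}
In~\cite{clmp}, the manifold is first made irreducible by crushing normal
spheres, so that a theorem of Jaco and Tollefson~\cite{jt} provides a complete
system of small compression disks. We use instead the method by which
King~\cite[Sections~3 and~4]{king} builds a maximal system of normal spheres
in a closed manifold; see also Mijatovi\'c~\cite{mijatovic} and Jaco and
Rubinstein~\cite{jr}. Our Lemma~\ref{l:small} is King's argument, adapted to
allow disks.

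\subparagraph*{Compressed curves}
Normal curves can be handled in polynomial time by orbit counting~\cite{aht},
by word equations~\cite{sss}, or by the tracing algorithm of Erickson and
Nayyeri~\cite{en}; see~\cite{lackenby,em} for more recent algorithms. The proof
in~\cite{clmp} updates the input curve through every kind of step of the
tracing algorithm. We borrow from~\cite{en} the notion of a street, but not
the algorithm. Our straight-line programs come from an idea of Plandowski and
Rytter~\cite{pr}: a word is highly compressible if each of its subwords has an
occurrence over one of a few marked positions. Such sets of positions are now
called string attractors~\cite{kp}.

\subparagraph*{Compressed words in groups}
Triviality of a compressed word can be tested in polynomial time in a free
group~\cite{lohrey}, in a fixed surface group~\cite{schleimer}, and in a fixed
hyperbolic group~\cite{hls}. Macdonald~\cite{macdonald} reduced the case of a
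fixed fully residually free group to that of a free group, by substituting
large powers in the manner of Baumslag~\cite{baumslag}. Our
Lemma~\ref{l:powers} is an elementary instance of this reduction. In our
problem the group is part of the input, which is handled in~\cite{clmp} by a
reduction algorithm for compressed paths in quad systems. We observe that all
the groups concerned embed explicitly in one fixed group.

\subsection{Summary of our techniques}

The proof has three independent parts. In Section~\ref{s:disks}, we add small
disjoint normal disks and spheres one at a time, until their boundaries
$\Delta$ normally generate the curves that are contractible in $M$. The disks
are the certificate. In Section~\ref{s:collapse}, we collapse $\Delta$ and the
vertices of $S$ to a point. The resulting group has a small presentation with
one relator per triangle. Each edge of $S$ becomes a long word, but every
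subword can be slid along $\Delta$ until it touches the center of a triangle,
and this yields a short straight-line program. In Section~\ref{s:words}, we
embed the group in a fixed one-relator group and map the latter to a free
group, in a way that does not kill the word being tested.

\section{Background}\label{s:background}

This section states the standard results that we use. Beyond these, we only
need textbook combinatorial group theory~\cite{ls}. We write
$[x,y]=xyx^{-1}y^{-1}$, and integers are always encoded in binary.

\subsection{3-manifolds and normal surfaces}

A triangulated $3$-manifold $M$ is obtained from $n$ tetrahedra by gluing some
of their faces in pairs. Triangulations, of $3$-manifolds or of surfaces, need
not be simplicial. A properly embedded surface $F\subset M$ is \emph{normal} if
it meets each tetrahedron in disjoint \emph{pieces}, which are triangles
cutting off a vertex (four types) or quadrilaterals separating two opposite
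edges (three types). Its \emph{coordinates} $v(F)\in\mathbb{Z}^{7n}$ count the
pieces of each type. For us, a \emph{normal disk} is a normal surface
homeomorphic to a disk.

\begin{fact}[Haken; see \cite{hlp} and {\cite[Section~2]{jr}}]\label{f:haken}
A nonnegative integer vector is the coordinate vector of a normal surface if
and only if it uses at most one quadrilateral type per tetrahedron and induces
the same number of arcs of each type on the two sides of every interior face.
This surface is unique up to normal isotopy, that is, up to isotopy preserving
every cell. Its Euler characteristic is an explicit linear function of its
coordinates.
\end{fact}

\begin{fact}[Loop Theorem {\cite[Theorem~4.2]{hempel}}]\label{f:loop}
Let $S$ be a component of $\partial M$, and let $N$ be a normal subgroup of
$\pi_1(S)$ that does not contain the kernel of $\pi_1(S)\to\pi_1(M)$. Then
there is a properly embedded disk $D\subset M$ with $\partial D\subset S$ and
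$\partial D\notin N$.
\end{fact}

By a \emph{surgery} on a surface we mean a compression or a boundary
compression, along a curve or arc that need not be essential. The usual
normalization procedure never crosses a surface that is already normal:

\begin{fact}[Normalization {\cite[Section~3]{jr}}]\label{f:normal}
Let $F$ be a two-sided normal surface in an orientable manifold $M$, and let
$D$ be a properly embedded disk disjoint from $F$. Finitely many isotopies and
surgeries in $M\setminus F$ turn $D$ into a surface each of whose components
either is normal, or lies in one tetrahedron and misses its edges.
\end{fact}

\subsection{Normal curves and compressed words}

\subparagraph*{Normal curves and orbits}
A \emph{normal multi-curve} on a triangulated surface is a family of disjoint
simple closed curves, transverse to the edges, that meets each triangle in
arcs joining distinct sides. Its coordinates count the arcs around each corner
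of each triangle, and they determine it up to normal isotopy.

A \emph{pairing} on $\{1,\dots,m\}$ is a translation or reflection from one
subinterval onto another, encoded by the endpoints. The \emph{orbits} of a
family of pairings are the classes of the equivalence relation that they
generate.

\begin{fact}[Agol, Hass and Thurston {\cite[Sections~4 and~6]{aht}}]
\label{f:aht}
In polynomial time, one can
\begin{enumerate}
\item[(a)] count the orbits of a family of pairings;
\item[(b)] list, without repetitions, the coordinate vectors of the components
of a normal surface or normal multi-curve given by its coordinates.
\end{enumerate}
\end{fact}

Part (b) is their weighted orbit count, with weights recording the
intersections with each edge. For curves, see also~\cite{en}.

\subparagraph*{Straight-line programs}
A \emph{straight-line program} is a list of rules, each defining a word as a
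concatenation of letters and of previously defined words. We call the last word
a \emph{compressed word}, or a \emph{compressed walk} if it is a walk spelled
in directed edges. Its length is computable in polynomial time. To substitute
compressed words for its letters, it suffices to put their rules at the start
of the list. Hence sizes only add up under successive substitutions. By
repeated squaring, an $m$th power costs $O(\log m)$ rules.

\begin{fact}[Hagenah \cite{hagenah}; see \cite{schleimer}]\label{f:hagenah}
A program whose rules may also use subwords of previously defined words,
specified by their positions, can be converted in polynomial time into a
straight-line program for the same word.
\end{fact}

\begin{fact}[Lohrey \cite{lohrey}; see {\cite[Theorem~3.5]{schleimer}}]
\label{f:lohrey}
One can decide in polynomial time whether a compressed word is trivial in the
free group of rank three.
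\end{fact}

\section{From the 3-manifold to its boundary}\label{s:disks}

In this section, $M$ is an orientable $3$-manifold with $n$ tetrahedra, not
necessarily irreducible, $S$ is a component of $\partial M$, and $K$ is the
kernel of $\pi_1(S)\to\pi_1(M)$. A \emph{system} is a normal surface $F$,
possibly empty, whose components are disks and spheres. These components are
two-sided, and clearly $N(F\cap S)\subseteq K$.

\begin{proposition}\label{p:disks}
There is a normal surface $F$ with at most $2^{73n^2}$ pieces, all of whose
components are disks, such that $N(F\cap S)=K$.
\end{proposition}

The first lemma extends a system that does not yet generate $K$, and the
second one controls the size of the extension.

\begin{lemma}\label{l:new}
If $F$ is a system with $N(F\cap S)\neq K$, then there is a normal disk $D$
that is disjoint from $F$ and is not normally isotopic to a component of $F$.
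\end{lemma}

\begin{proof}
Call a properly embedded disk \emph{useful} if its boundary lies on $S$ and is
not in $N(F\cap S)$. Useful disks exist by Fact~\ref{f:loop}. A surgery on a
useful disk leaves a useful component. Indeed, a compression leaves a disk
with the same boundary. A boundary compression leaves two disks, and the old
boundary is a product of conjugates of the two new ones.

Take a useful disk transverse to $F$ with the fewest intersection curves. If it
met $F$, then an innermost circle or an outermost arc of the intersection would
cut off a disk in $F$, and surgery along that disk would give a useful disk
with fewer intersection curves. So it misses $F$. Now apply
Fact~\ref{f:normal}, and let $D$ be a useful component of the result. Since
$\partial D$ is not contractible in $S$, it meets an edge, so $D$ is normal. No
component of $F$ is useful, so none is normally isotopic to $D$.
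\end{proof}

\begin{lemma}\label{l:small}
Let $F$ and $D$ be as in Lemma~\ref{l:new}, and let $w$ be the number of pieces
of $F$. There is a normal disk or sphere $H$ with at most $2^{8n+1}(w+5n)$
pieces that is disjoint from $F$ and is not normally isotopic to a component
of~$F$.
\end{lemma}

\begin{proof}
In each tetrahedron, allow the four triangle types and one quadrilateral type,
chosen so that $F\cup D$ uses only allowed types. If $F$ has $f$ pieces of an
allowed type, then a further piece of that type can be placed in $f+1$
positions relative to them. We call these positions \emph{gaps}. There are
$w+5n$ gaps in total. A normal surface that misses $F$ and uses only allowed
types has a \emph{gap vector}, counting its pieces in each gap. Its
coordinates, and thus its Euler characteristic $\chi$, are linear in the gap
vector.

Similarly, the arcs of $F$ around a corner of a face define \emph{slots} for
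further arcs around that corner. For each slot in an interior face, write the
equation saying that it receives equally many arcs from its two sides. Gap
vectors satisfy these equations. Conversely, given a nonnegative integer
solution, insert the prescribed number of new pieces in each gap. Around each
corner of an interior face, the old and new arcs then appear in the same order
on both sides. So the new pieces glue to each other and form a normal surface
disjoint from $F$.

Seen from one tetrahedron, the arcs around a corner of a face come from
triangles of a single type, followed, at just one of the three corners, by
quadrilaterals. Therefore each slot is fed by a single gap, except for one
slot per face of the tetrahedron, which is fed by the last triangle gap and
the first quadrilateral gap. It follows that all but at most $4n$ of the
equations state that two variables are equal. After identifying these
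variables, we are left with at most $4n$ homogeneous equations. Each has at
most four terms with coefficients $\pm1$, hence Euclidean norm at most $4$. By
Cramer's rule and Hadamard's inequality, every extreme ray of the cone of
nonnegative solutions is spanned by an integer vector with entries at most
$4^{4n}=2^{8n}$.

The gap vector $d$ of $D$ is a positive combination of some of these vectors.
Since $\chi(D)=1$, one of those used has $\chi>0$, and its surface has a
component that is a disk, a sphere or a projective plane. In the first two
cases, let $H$ be this component. In the third case the component is one-sided,
because $M$ is orientable, and we let $H$ be the normal sphere bounding a thin
neighborhood of it. The gap vector $h$ of $H$ has entries at most $2^{8n+1}$,
which gives the bound on the number of pieces.

The support of $h$ is contained in that of $d$. So for a large integer $k$,
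the vector $kd-h$ is the gap vector of a normal surface $D'$ disjoint from
$F$. Suppose that $v(H)=v(F_0)$ for a component $F_0$ of $F$. Then the disjoint
union $D'\cup F_0$ has the same coordinates as $k$ parallel copies of $D$. By
Fact~\ref{f:haken}, $F_0$ is normally isotopic to $D$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:disks}]
Start with $F=\emptyset$, and add the surface $H$ of Lemma~\ref{l:small} as
long as $N(F\cap S)\neq K$. The number of rounds is bounded by the following
form of Kneser's finiteness theorem: the coordinate vectors of the components
of $F$ are linearly independent. Indeed, a dependence can be written as
$\sum_{i\in I}a_iv(F_i)=\sum_{j\in J}a_jv(F_j)$, with positive integer
coefficients and $I\cap J=\emptyset$. Both sides are realized by disjoint
parallel copies, so by Fact~\ref{f:haken} two distinct components of $F$ would
be normally isotopic, contrary to the construction.

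Hence there are at most $7n$ rounds. Each one multiplies $w+5n$ by at most
$2^{8n+2}$, so at the end $w\le 5n\cdot 2^{7n(8n+2)}\le 2^{73n^2}$. Finally,
discard the spheres.
\end{proof}

\section{Collapsing the curves}\label{s:collapse}

We call a group presentation \emph{quadratic} if, for every generator $x$, each
of the letters $x$ and $x^{-1}$ occurs exactly once in the list of relators.

\begin{proposition}\label{p:collapse}
Given $S$, $\Delta$ and $\gamma$ as in Theorem~\ref{t:nsm}, one can compute in
polynomial time a quadratic presentation of a group $G$, and a compressed word
that is trivial in $G$ if and only if $\gamma\in N(\Delta)$.
\end{proposition}

Using Fact~\ref{f:aht}(b), we keep only one component of $\Delta$ in each
normal isotopy class, and we delete the components that are links of vertices.
This does not change $N(\Delta)$.

The multi-curve $\Delta$ cuts the edges into \emph{segments} and the triangles
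into \emph{regions}. Each triangle has one \emph{central} region, which has a
segment on each of the three sides. Every other region is a \emph{strip}: it
lies between two parallel arcs, or between an arc and a corner, and it has two
segments.

Orient $S$. From now on, edges and segments are directed, and $\bar s$ denotes
the reverse of $s$. Every directed edge $e$ is a counterclockwise side of
exactly one triangle, the one on its left. Thus exactly one segment $c_e$ of
$e$ has a central region on its left, and we call it \emph{central}. Any other
segment $s$ has a strip on its left. Let $\sigma(s)$ be the other segment of
that strip, directed so that the strip is on its right. The partial map
$\sigma$ is injective. Its orbits are called \emph{streets}, and $[s]$ denotes
the street of $s$.

\begin{lemma}\label{l:streets}
Every street is a finite sequence $s,\sigma(s),\sigma^2(s),\dots$ ending at its
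only central segment. Reversing all the segments of a street gives a different
street.
\end{lemma}

\begin{proof}
For the first claim, we must exclude cycles of $\sigma$. Since $S$ is
orientable, the strips along a cycle would form either a disk bounded by the
link of a vertex, or an annulus between two normally isotopic components of
$\Delta$. These two components would be distinct, since otherwise the annulus
would close up to all of $S$, leaving no room for central regions. We have
removed both configurations.

If $\sigma(s)=s'$ then $\sigma(\overline{s'})=\bar s$, so reversal maps a street
to a street and reverses its order. In the middle of a street mapped to itself,
we would have $s=\bar s$ or $s=\overline{\sigma(s)}$. The first is absurd. The
second is impossible because $s$ and $\overline{\sigma(s)}$ lie on different
counterclockwise sides of a triangle, hence on different directed edges.
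\end{proof}

We use the streets as letters, with $[\bar s]=[s]^{-1}$, so that each pair of
reverse streets is one generator. Let $G$ be the group with these generators
and with the relator
\[
[c_e]\,[c_f]\,[c_g]
\]
for each triangle with counterclockwise sides $e,f,g$. By
Lemma~\ref{l:streets}, this presentation is quadratic. A \emph{window} is a
nonempty run $s_1,\dots,s_\ell$ of consecutive segments of a directed edge, and
it \emph{spells} the word $[s_1]\cdots[s_\ell]$. Let $W_e$ be the word spelled
by the whole edge $e$.

\begin{lemma}\label{l:group}
A closed walk $e_1\cdots e_m$ lies in $N(\Delta)$ if and only if
$W_{e_1}\cdots W_{e_m}=1$ in $G$.
\end{lemma}

\begin{proof}
Let $X$ be obtained from $S$ by collapsing each component of $\Delta$ to its
own point. Up to homotopy, this amounts to attaching a disk along each
component, so $\pi_1(X)=\pi_1(S)/N(\Delta)$. Let $Y$ be obtained from $X$ by
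identifying these points and all the vertices of $S$ to a single point. Up to
homotopy, this wedges $X$ with circles, so $\pi_1(X)$ injects into $\pi_1(Y)$.

The space $Y$ is a cell complex with one vertex, one edge per undirected
segment, and one $2$-cell per region. The strips give the relations
$s=\sigma(s)$, and the central regions give the relators of $G$. So
$\pi_1(Y)=G$, and the image of an edge $e$ is the loop $W_e$.
\end{proof}

It remains to compress the words $W_e$, for which we need one subroutine.

\begin{lemma}\label{l:slide}
Given the position of a window, one can find in polynomial time a window that
spells the same word and contains a central segment.
\end{lemma}

\begin{proof}
If a window of $e$ avoids $c_e$, then the strips on its left all go around the
same corner, so $\sigma$ maps it to a window spelling the same word. By
Lemma~\ref{l:streets}, repeating this move eventually gives a window containing
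a central segment.

Let $\ell$ be the length of the given window. Number all the windows of length
$\ell$ in order, edge after edge, and let $x$ be the number of the given one.
The move is described by at most two pairings per directed edge $e$, one for
the windows before $c_e$ and one for the windows after it. The windows
containing $c_e$ form an interval $I_e$. All these data are read off the
coordinates of $\Delta$, and we look for a point of the orbit of $x$ in some
$I_e$.

To test whether the orbit of $x$ meets a nonempty interval $I$, add the pairing
$i\mapsto i+1$ inside $I$, which merges the orbits meeting $I$. The answer is
yes exactly when the further pairing $x\mapsto\min I$ leaves the number of
orbits unchanged. This is decided by Fact~\ref{f:aht}(a). With this test, we
find an interval $I_e$ that meets the orbit, and then bisect it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:collapse}]
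We name each street by its central segment. Lemma~\ref{l:slide}, applied to the
one-segment window $\overline{c_e}$, finds the inverse of the letter $[c_e]$.
This gives the presentation of $G$.

Let $W_{e,j}$ be the word spelled by the segments of $e$ whose position differs
from that of $c_e$ by less than $2^j$. Then $W_{e,0}=[c_e]$, and
\[
W_{e,j+1}=U\,W_{e,j}\,V,
\]
where each of $U$ and $V$ is empty or is spelled by a window of length at most
$2^j$. Lemma~\ref{l:slide} moves such a window to one that contains some $c_f$,
and thereby locates its word as a subword of $W_{f,j}$. So each word of level
$j+1$ is defined by one rule from subwords of words of level $j$. We have
$W_{e,j}=W_e$ as soon as $2^j$ exceeds the number of segments of $e$, so
polynomially many rules suffice. Fact~\ref{f:hagenah} turns them into
straight-line programs for the words $W_e$. We substitute these for the letters
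of $\gamma$, and conclude by Lemma~\ref{l:group}.
\end{proof}

\section{Triviality for compressed words in quadratic presentations}
\label{s:words}

\begin{proposition}\label{p:words}
Given a quadratic presentation of a group $G$ and a compressed word in its
generators, one can decide in polynomial time whether the word is trivial
in~$G$.
\end{proposition}

Let $\mathbb{F}$ be the free group on $a,b,u$, let $z=[a,b]$, and define
\[
\Gamma=\langle a,b,u,t\mid tz=zt\rangle .
\]
We go from $G$ to $\Gamma$, and then from $\Gamma$ to $\mathbb{F}$. The first
step combines two classical constructions: the normal form of a polygonal
schema, and the cyclic covers of the surface of genus two.

\begin{lemma}\label{l:embed}
One can compute in polynomial time an injective homomorphism $G\to\Gamma$, with
the images of the generators given as compressed words.
\end{lemma}

\begin{proof}
We describe a linear number of substitutions, each of polynomial size.

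While some generator $x$ occurs in two different relators $AxB$ and
$Cx^{-1}D$, substitute $A^{-1}B^{-1}$ for $x$ and replace the two relators by
$CBAD$. The presentation remains quadratic, and at the end distinct relators
have no generator in common.

Next, write each relator as $TR$, where $T$ is a product of commutators of
generators, initially empty. Suppose that
$R=A\,x\,B\,y\,C\,x^{-1}D\,y^{-1}E$ for some letters $x$ and $y$. Set
\[
U=ADC,\qquad x'=AxU^{-1},\qquad y'=UByCU^{-1}.
\]
Expanding shows that $R=[x',y']\,UBE$ in the free group. The words
$A,\dots,E$ do not involve $x$ or $y$, so we may replace $x,y$ by the new
generators $x',y'$, substituting $x=A^{-1}x'U$ and $y=(UB)^{-1}y'UC^{-1}$. We
append $[x',y']$ to $T$ and continue with the shorter word $UBE$. When no such
$x,y$ remain, the pairs of inverse letters in $R$ are nested or disjoint, so
$R$ freely reduces to the empty word. We have now written $G$ as a free product
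of copies of $\mathbb{Z}$ and of surface groups
\[
\Pi_g=\langle a_1,b_1,\dots,a_g,b_g\mid [a_1,b_1]\cdots[a_g,b_g]\rangle,
\qquad g\ge1 .
\]

Each factor embeds in $\Gamma_0=\langle a,b,t\mid tz=zt\rangle$, as follows.
\begin{itemize}
\item We have $\mathbb{Z}\cong\langle z\rangle$ and
$\Pi_1\cong\langle z,t\rangle$.
\item Write $\Pi_2$ as the amalgam $\langle a,b,c,d\mid [a,b]=[c,d]\rangle$ of
two free groups. Fix $a$ and $b$, and send $c,d$ to $tat^{-1},tbt^{-1}$. This
map is injective on the amalgamated subgroup. Any other element is an
alternating product of elements of the two free groups lying outside that
subgroup. Its image has no subword $t^{\pm1}gt^{\mp1}$ with
$g\in\langle z\rangle$, so it is nontrivial by Britton's lemma.
\item For $k\ge2$, the group $\Pi_{k+1}$ is the kernel of the map
$\Pi_2\to\mathbb{Z}/k$ sending $d$ to $1$ and $a,b,c$ to $0$. Explicitly, put
$x_i=d^ixd^{-i}$ for $x\in\{a,b,c\}$. The Reidemeister--Schreier presentation
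of the kernel has generators $d^k,a_i,b_i,c_i$ and relations
$[a_i,b_i]=c_ic_{i+1}^{-1}$, for $0\le i<k$, where $c_k$ stands for
$d^kc_0d^{-k}$. Eliminating $c_1,\dots,c_{k-1}$ leaves the standard relator
$[a_0,b_0]\cdots[a_{k-1},b_{k-1}]\,[d^k,c]$.
\end{itemize}
Finally, the subgroups $u^i\Gamma_0u^{-i}$ of $\Gamma=\Gamma_0*\langle
u\rangle$ generate their free product. We embed the $i$th factor of $G$ in the
$i$th of these subgroups.
\end{proof}

\begin{lemma}\label{l:powers}
Let $\varphi\colon\Gamma\to\mathbb{F}$ be the homomorphism that fixes $a,b,u$
and sends $t$ to $z^{L+1}$. If a word $w$ of length $L$ is nontrivial in
$\Gamma$, then $\varphi(w)\neq1$.
\end{lemma}

\begin{proof}
Write $w=g_0t^{k_1}g_1\cdots t^{k_r}g_r$ in $\Gamma$, where the $g_i$ are
reduced words in $a,b,u$ of total length at most $L$, and $r$ is as small as
possible. Then every $k_i$ is nonzero. Also $g_i\notin\langle z\rangle$ for
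$0<i<r$, since otherwise we could move $g_i$ past $t^{k_i}$ and decrease $r$.
The case $r=0$ is clear, so let $r\ge1$. Then
\[
\varphi(w)=g_0Z_1g_1\cdots Z_rg_r,
\]
where each $Z_i$ is a power of $z$ of length at least $4(L+1)$. It suffices to
show that free reduction around each $g_i$ removes at most $L+1$ letters from
each adjacent power, for then the middle of every $Z_i$ survives.

Cancelling against the letters of $g_i$ removes at most $L$ letters. The
reduction can continue only if $0<i<r$ and $g_i$ has disappeared, leaving
$Z_ig_iZ_{i+1}=PQ$ with $P$ a prefix of $Z_i$ and $Q$ a suffix of $Z_{i+1}$.
Suppose that two more letters cancel on each side, so that $P^{-1}$ and $Q$
start with the same two letters. Both words are suffixes of powers of $z$. The
cyclic words $z=aba^{-1}b^{-1}$ and $z^{-1}=bab^{-1}a^{-1}$ have eight
two-letter subwords in total, and these are all distinct. So the first two
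letters of such a suffix determine the sign of the power and the starting
position modulo $4$. Hence $P^{-1}=Vz^p$ and $Q=Vz^q$ for some word $V$ and
integers $p,q$. This gives $PQ\in\langle z\rangle$, and so
$g_i\in\langle z\rangle$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:words}]
Apply the embedding of Lemma~\ref{l:embed} to get a compressed word $w$ in the
generators of $\Gamma$, and compute its length $L$. Substitute $z^{\pm(L+1)}$
for $t^{\pm1}$. This adds $O(\log L)$ rules, which is polynomially many. By
Lemma~\ref{l:powers}, the resulting word is trivial in $\mathbb{F}$ if and only
if the input word is trivial in $G$. We test this with Fact~\ref{f:lohrey}.
\end{proof}

\section*{Proofs of the main theorems}

Theorem~\ref{t:nsm} follows from Propositions~\ref{p:collapse}
and~\ref{p:words}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
An explicit walk is a program with one rule, so we treat $\gamma$ as
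compressed. As in~\cite{clmp}, if $M$ is not orientable we pass to its
orientation double cover, which has twice as many tetrahedra. To lift $\gamma$,
we go through its rules in order, and for each walk so defined we record its
two lifts and their endpoints. This doubles the number of rules. The curve
$\gamma$ is contractible if and only if its lift is closed and contractible.
We may therefore assume that $M$ is orientable, with $n\le2|M|$ tetrahedra. The
component $S$ of $\partial M$ containing $\gamma$ is then orientable as well.

The certificate is a vector of $7n$ integers between $0$ and $2^{73n^2}$. The
verifier checks, in polynomial time, that
\begin{enumerate}
\item it is the coordinate vector of a normal surface $F$
(Fact~\ref{f:haken});
\item every component of $F$ is a disk, that is, has nonempty boundary and
Euler characteristic $1$ (Facts~\ref{f:haken} and~\ref{f:aht}(b));
\item $\gamma\in N(F\cap S)$ (Theorem~\ref{t:nsm}; the coordinates of
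$F\cap S$ are sums of coordinates of $F$).
\end{enumerate}
If the checks succeed, then $\gamma$ is a product of conjugates of boundaries
of disks, so it is contractible in $M$. Conversely, if $\gamma$ is
contractible, then the surface of Proposition~\ref{p:disks} passes the checks.
Hence the problem is in \textbf{NP}. The certificate has $O(n^3)$ bits,
regardless of $\gamma$, so trying all certificates takes time
$2^{O(|M|^3)}\mathrm{poly}(|\gamma|)$.
\end{proof}

\end{document}
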